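\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ent}{\mathsf{h}}
\newcommand{\eps}{\epsilon}

\title{Set membership at the counting bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study deterministic schemes that store any subset of at most $n$
elements of a universe of size $m$ in $s$ bits, and decide membership
with $t$ adaptive probes. Every such scheme satisfies the counting bound
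$\binom{s}{\leq nt}\geq\binom{m}{\leq n}$, which forces
$s=\Omega(tn(m/n)^{1/t})$ for $t\le\lg(m/n)$. In the general schemes of
Garg and Radhakrishnan~\cite{GR2015,GR2017} the exponent is about $2/t$.
We show the following.

\emph{The counting bound is asymptotically tight:} For every $\eps>0$
there is a $C$ such that a scheme exists whenever
$\binom{s}{\leq nt}\geq\binom{m}{\leq n}^{1+\eps}$ and
$t\geq C\lg\lg(4\min\{n,m/n\})$. In this range the optimal exponent is
therefore between $1/t$ and $(1+\eps)/t$. The result also gives the
leading constant in the number of probes when the space is a constant
multiple of the information-theoretic minimum. In particular, for large
$m/n$, about $\frac12\lg(m/n)$ probes are necessary and sufficient when
that multiple is slightly above $1$.

\emph{Larger cells:} For every word size $w\geq2$, the corresponding
counting bound is tight in the same sense as soon as $t\geq C$.

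\emph{A constant number of bit probes:} For every $t\geq C$ and every
$n$, the exponent $(1+\eps)/t$ is achieved by a scheme that answers all
but $n\cdot2^{-2^{\Omega(t)}}$ of the $m$ queries correctly.
\end{abstract}

\section{Introduction}

In the \emph{set membership problem}, a set $S\subseteq[m]$ with at most
$n$ elements has to be stored so that any query ``Is $x$ in $S$?'' can be
answered after reading only a small part of the memory. The basic question
is how much space is needed when each query may make $t$ probes.
Buhrman, Miltersen, Radhakrishnan and Venkatesh~\cite{BMRV2002} began
the systematic study of this question in the worst case. For deterministic
schemes that probe single bits, the exponent of $m$ was $1/t$ in their
lower bound and $4/(t+1)$ in their upper bound. Later work treated
near-minimum space (Pagh~\cite{P2001}), two to four probes (Alon and
Feige~\cite{AF2009}), small sets (Lewenstein, Munro, Nicholson and
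Raman~\cite{LMNR2014}) and general $t$ (Garg and
Radhakrishnan~\cite{GR2015,GR2017}). For general $n$, a factor of about
two between the exponents remained.

We show that the lower bound is asymptotically the truth once $t$ exceeds
a doubly logarithmic threshold. If a cell holds two or more bits, a
constant threshold is enough.

\begin{definition}
An $(m,n,s,t)_w$-scheme uses a memory of $s$ cells of $w$ bits each. It
specifies the contents $\phi(S)$ of the memory for each $S\subseteq[m]$
with $|S|\leq n$. For each $x\in[m]$ it specifies a deterministic decision
tree that reads at most $t$ cells, and that answers ``Yes'' on $\phi(S)$
iff $x\in S$. In a scheme \emph{with at most $E$ errors} we only
require that, for each $S$, at most $E$ of the $m$ trees answer wrongly.
Let $s(m,n,t)$ be the least $s$ for which an $(m,n,s,t)_1$-scheme exists.
\end{definition}

Throughout, $1\le n\le m$, $\lg$ is the logarithm to base two, and
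$\ent$ is the binary entropy function. Let
\[
V_w(s,j)=\sum_{i=0}^{j}\binom si(2^w-1)^i
\]
be the number of memory contents with at most $j$ non-zero cells. Thus
$V_1(m,n)$ is the number of sets to be stored, and $B=\lg V_1(m,n)$ is the
information-theoretic minimum number of bits. Every
$(m,n,s,t)_w$-scheme satisfies the \emph{counting bound}
\begin{equation}\label{eq:counting}
V_w(s,nt)\geq V_1(m,n).
\end{equation}
For $w=1$ this is the sharp form, due to Radhakrishnan, Sen and
Venkatesh~\cite{RSV2002}, of the lower bound of~\cite{BMRV2002}. The
dimension argument behind it works for all $w$, and we recall it in
Section~\ref{sec:tools}.

\subsection{General schemes}

\begin{theorem}[Result 1, the counting bound is asymptotically tight]
\label{thm:main}
For every $\eps>0$ there is a constant $C$ with the following property.
Let $m,n,s,t,w$ be positive integers such that
\[
V_w(s,nt)\geq V_1(m,n)^{1+\eps}.
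\]
Then an $(m,n,s,t)_w$-scheme exists in each of the following cases:
\begin{enumerate}
\item[(a)] $w=1$ and $t\geq C\lg\lg(4\min\{n,m/n\})$;
\item[(b)] $w\geq2$ and $t\geq C$.
\end{enumerate}
\end{theorem}

Here are two consequences for bit probes.

\begin{corollary}\label{cor:bits}
\begin{enumerate}
\item[(a)] With $\eps$ and $C$ as above, if
$C\lg\lg(4\min\{n,m/n\})\leq t\leq\lg(m/n)$, then
\[
\frac{tn}{e}\left(\frac mn\right)^{\frac1t}\leq s(m,n,t)\leq
\ceil{tn\left(\frac{em}{n}\right)^{\frac{1+\eps}t}}.
\]
\item[(b)] Fix $\kappa>1$, and let $p\in(0,\frac12)$ satisfy
$\ent(p)=1/\kappa$. As $m/n\to\infty$, the least $t$ with
$s(m,n,t)\leq\kappa B$ is $(\kappa p+o(1))\lg(m/n)$.
\end{enumerate}
\end{corollary}

Part (a) should be compared with the bounds of Garg and
Radhakrishnan~\cite{GR2015,GR2017}. For odd $t\geq5$ they give
non-adaptive schemes with space $O(tn(m/n)^{2/(t-1)}\lg(2m/n))$. For odd
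$3\le t\leq\frac1{10}\lg\lg m$ and $n\le m^{1-\Omega(1)}$ they give adaptive
schemes with exponent $2/(t+1)$. Baig, Kumar, Saw and
Tripathi~\cite{BKST2026} recently removed the logarithmic factor from the
first bound for fixed $t$. The explicit schemes of Lewenstein \emph{et
al.}~\cite{LMNR2014} use space $O(2^tm^{1/(t-2\lfloor\lg n\rfloor)})$ for
$t>2\lg n$. They reach the exponent $(1+\eps)/t$ when $t$ is a large multiple
of $\lg n$, whereas we need only a large multiple of $\lg\lg n$, or of
$\lg\lg(m/n)$.

Part (b) sharpens the theorem of Pagh~\cite{P2001} that $O(\lg(m/n))$ bit
probes suffice with space $O(B)$. The constant $\kappa p$ is about $0.22$
for $\kappa=2$, and it tends to $\frac12$ as $\kappa$ decreases to $1$.

For $w=1$, the bound~\eqref{eq:counting} holds even for exact quantum
schemes~\cite{RSV2002}. Dhamapurkar, Garg, Paraashar and
Radhakrishnan~\cite{DGPR2026} recently matched it, up to a logarithmic
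factor, with quantum probes, and noted that the known classical schemes do
not match it. In the range of Corollary~\ref{cor:bits}(a), quantum probes can
improve the exponent by a factor of at most $1+\eps$. Finally, when $w$ is
about $\lg m$, constant query time with nearly minimum space has long been
known (Brodnik and Munro~\cite{BM1999}), so the interest of
Theorem~\ref{thm:main}(b) lies in smaller words.

\emph{Technique.} Suppose first that $t^2w$ is large compared with
$\lg(m/n)$. Then a query can afford to read the index of a hash function that
spreads nearly all of $S$ evenly over small buckets. Within a bucket we use
perfect hashing, as in~\cite{FKS1984}, and constant-weight codes. The
few elements that overflow are stored separately. With fewer probes such an
index is too long to read. This is the harder range, and for it we use our
second result.

\subsection{Few probes}

\begin{theorem}[Result 2, few probes]\label{thm:few}
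For every $\eps\in(0,1]$ there are $c>0$ and $t_0$ such that the following
hold for all $m$, $n$ and $t\geq t_0$, with
$s=\floor{2^{\eps t}\,n\,(m/n)^{(1+\eps)/t}}$.
\begin{enumerate}
\item[(a)] There is an $(m,n,s,t)_1$-scheme with at most
$2^{-2^{ct}}n$ errors.
\item[(b)] There is an $(m,n,s,t)_2$-scheme. Its cells take only three
values, and its queries are answered in two rounds of parallel probes.
\end{enumerate}
\end{theorem}

The scheme in part (a) makes no errors when $n<2^{2^{ct}}$. We do not
determine the optimal exponent for error-free bit-probe schemes when $t$ is
below the threshold in Theorem~\ref{thm:main}(a). Our schemes are adaptive,
and like the general schemes of~\cite{BMRV2002,GR2017}, they are not explicit.

\emph{Technique.} Write $m/n=K^k$, where the space is about $Kn$. A Bloom
filter~\cite{B1970} with slightly more than $k$ probes rejects all but a small
set of non-members. We cannot afford about $k$ further probes to separate
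these survivors from the members. Instead, we let an element pass the filter
with one of many different \emph{transcripts}, and we use its transcript to
select a hash function into a much smaller universe. The storage function
steers the members and the survivors to transcripts under which they do not
collide. Membership in the small universe then costs only $O(\eps k)$ probes.

With three symbols, one symbol rejects and the other two steer, and Hall's
theorem does the rest. With bits, the value $0$ has to serve both purposes.
We tolerate a few zeros in a transcript, and we remove collisions in rounds by
turning ones into zeros. The order of the rounds comes from a peeling
argument, similar to the pure literal rule~\cite{BFU1993} and to
the one used for three probes in~\cite{GR2015}. Each additional
round halves our bound on the number of errors. The difficulty is that
zeros written in different rounds may accumulate on the path of a
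member. We overcome this with a cost function on transcripts
(Lemma~\ref{lm:tree}), which permits $2^{\Omega(k)}$ rounds while keeping
the zeros to a small fraction of every member's transcript.

\section{Preliminaries}\label{sec:tools}

We first recall why~\eqref{eq:counting} holds. For $|S|\leq n$, let
$f_S$ be the real function of the memory that is $1$ if all elements of $S$
are answered ``Yes'', and $0$ otherwise. Since $f_S(\phi(S'))=1$ iff
$S\subseteq S'$, these functions are linearly independent. Each is a sum of
products of at most $nt$ indicators ``cell $i$ holds $v$'', on distinct cells.
The indicator for $v=0$ is $1$ minus the sum of the other indicators for that
cell. So all the $f_S$ lie in a space of dimension at most $V_w(s,nt)$.

We will use the standard majority scheme
of~\cite{BMRV2002,GR2017,BKST2026} as a subroutine. We include a proof,
because we need a bound that is uniform in all the parameters.

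\begin{lemma}\label{lm:majority}
Let $d\geq4$ be an integer, and let $1\leq\nu\leq m$ be real. Subsets of $[m]$
of size at most $\nu$ can be stored in at most $33d\nu(4m/\nu)^{4/d}$ bits so
that queries are answered with $d$ non-adaptive bit probes.
\end{lemma}

\begin{proof}
Take $d$ arrays of $b=\ceil{32\nu(4m/\nu)^{4/d}}$ bits, and give each element an
independent uniform location in each array. Let $\Gamma(X)$ be the set of
locations of the elements of $X$. Suppose $|X|=r$, where $1\leq r\leq2\nu$. If
$|\Gamma(X)|\leq3dr/4$, then at least $dr/4$ of the $dr$ choices repeat an
earlier choice, and each does so with conditional probability at most $r/b$.
The probability that this happens for some $X$ of size $r$ is at most
\[
\binom mr2^{dr}\left(\frac rb\right)^{dr/4}
\leq\left[\frac{em}{r}\left(\frac{16r}{b}\right)^{d/4}\right]^r
\leq\left[\frac{em}{2\nu}\left(\frac{32\nu}{b}\right)^{d/4}\right]^r
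\leq\left(\frac e8\right)^r.
\]
These bounds sum to less than $1$. So we may fix the locations such that
$|\Gamma(X)|>3d|X|/4$ whenever $1\le |X|\le2\nu$.

A query answers ``Yes'' iff more than $d/2$ of its bits are $1$. Given a
non-empty $S$, let $Y$ be the set of non-members with more than $d/2$
locations in $\Gamma(S)$. Then $|Y|<|S|$, for otherwise $S$ together with $|S|$
elements of $Y$ would violate the expansion. Since
$3d/4\geq\floor{d/2}+1$, Hall's theorem gives the elements of $S\cup Y$
disjoint sets of $\floor{d/2}+1$ of their own locations. Write $1$ in the
locations given to members, and $0$ everywhere else. The empty set is stored
as all zeros.
\end{proof}

\begin{lemma}[Repair]\label{lm:repair}
Let $d\geq8$ be an integer and let $0<\delta\leq1$. A scheme with at most
$\delta n$ errors can be made error-free using $d$ more bit probes and at most
$33d\,\delta^{1/2}(4m/n)^{4/d}\,n$ more bits.
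\end{lemma}

\begin{proof}
If $\delta n<1$, there are no errors. Otherwise, store the set of wrongly
answered queries using Lemma~\ref{lm:majority} with $\nu=\delta n$, and reverse
the answer on that set.
\end{proof}

\section{Few probes: three symbols}\label{sec:ternary}

In this section we set up the framework for both parts of
Theorem~\ref{thm:few}, and we prove part (b). Here and in
Section~\ref{sec:bits}, $\eps\in(0,1]$ is fixed and $t$ is large in
terms of $\eps$. Let
\[
\Delta=\ceil{\frac8\eps},\qquad k=\ceil{\frac t{1+\eps}},\qquad
K=\left(\frac mn\right)^{1/k},\qquad\gamma=\ceil{\frac k\Delta},\qquad
a=k+2\gamma.
\]
For large $t$ we have $t/2\leq k$, $\;2\Delta\leq\gamma\leq k$, and
$k+7\gamma\leq t$.

\begin{definition}[System, name, cover, shared pair]
Let $N$ be an integer with $a\leq N\leq2^{\eps t/7}$. An \emph{$N$-system}
has $N$ disjoint arrays, each with $b=\ceil{e\gamma N^4Kn}$ cells. It gives each
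$x\in[m]$ one cell in each array. We write $\Gamma(x)$ for the set of these
cells, and $\Gamma(X)=\bigcup_{x\in X}\Gamma(x)$. For every binary string
$\sigma$ of length at most $t$, the system also has a function
$g_\sigma:[m]\to[M]$, where $M=\ceil{2^{t+1}NK^\gamma n}$. We call
$(\sigma,g_\sigma(x))$ the \emph{name} of $x$ at $\sigma$.

A set $D$ of cells \emph{covers} $x$ if $|\Gamma(x)\cap D|>k+\gamma$. For
$X\subseteq[m]$, a pair $(x,\sigma)$ is \emph{shared in $X$} if $x\in X$ and
$g_\sigma(x)=g_\sigma(y)$ for some $y\in X\setminus\{x\}$.
\end{definition}

\begin{definition}[Admissible system]
An $N$-system is \emph{admissible} if the following hold for all integers
$1\leq r\leq nN$.
\begin{enumerate}
\item[(P1)] No set of at most $\gamma r$ cells covers $r$ distinct elements.
\item[(P2)] In every set of $r$ elements, at most $2\Delta r$ pairs are shared.
\end{enumerate}
\end{definition}

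We need two lemmas about these systems.

\begin{lemma}\label{lm:exists}
For every $N$ as above, an admissible $N$-system exists.
\end{lemma}

\begin{lemma}\label{lm:lists}
Fix an admissible $N$-system and a set $R\subseteq[m]$ with $|R|\leq nN$. There
are lists $F(x)$, $x\in R$, of at most $2\Delta$ strings each, such that
\begin{enumerate}
\item[(i)] if $\sigma\in F(x)$, then $(x,\sigma)$ is shared in $R$;
\item[(ii)] if $x,y\in R$ are distinct and $g_\sigma(x)=g_\sigma(y)$, then
$\sigma\in F(x)\cup F(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lm:exists}]
Choose all the cells and all the values $g_\sigma(x)$ uniformly and independently.
\begin{description}
\item[(P1) holds.] Fix $r$, and put $p=N\gamma r/b$, so that $p\leq1/(eN^2K)$.
It is enough to consider sets of exactly $\gamma r$ cells. Such a set covers a
given element with probability at most
$\binom N{k+\gamma+1}(\gamma r/b)^{k+\gamma+1}\leq p^{k+\gamma+1}$. So (P1)
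fails for $r$ with probability at most
\[
\binom{Nb}{\gamma r}\binom mr p^{(k+\gamma+1)r}
\leq\left[\left(\frac{eN^2}{p}\right)^{\gamma}\frac{em\gamma N}{pb}\,
p^{k+\gamma+1}\right]^r
\leq\left[\frac{em\gamma N}{K^kb}\right]^r\leq4^{-r}.
\]
Here we used $\gamma\leq k$ and $m=K^kn$.
\item[(P2) holds.] Let $\Lambda<2^{t+1}$ be the number of strings. Fix a set
$X$ of size $r$, and reveal its $\Lambda r$ values $g_\sigma(x)$ one at a time.
Call a value a repeat if it equals an earlier value for the same $\sigma$. This
has conditional probability at most $r/M$. A group of $j\geq2$ equal values
contains $j-1\geq j/2$ repeats. So if more than $2\Delta r$ pairs are shared,
there are at least $\Delta r$ repeats. Thus (P2) fails for $r$ with probability
at most
\[
\binom mr\binom{\Lambda r}{\Delta r}\left(\frac rM\right)^{\Delta r}
\leq\left[\frac{em}r\left(\frac{\Lambda r}M\right)^{\Delta}\right]^r
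\leq\left[\frac{eK^k}{N}K^{-\gamma\Delta}\right]^r\leq4^{-r}.
\]
For the second inequality, note that the expression in brackets increases
with $r$, and $r\le nN$.
\end{description}
Summing over $r$, the system fails to be admissible with probability at most $2/3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:lists}]
Start with $X=R$. By (P2), some $x\in X$ has at most $2\Delta$ strings $\sigma$
for which $(x,\sigma)$ is shared in $X$. Let these strings form $F(x)$, delete
$x$ from $X$, and repeat. Property (i) is clear. For (ii), consider whichever of
$x$ and $y$ was deleted first.
\end{proof}

\subsection{Two-stage schemes}

Both schemes of Theorem~\ref{thm:few} are built on an admissible $N$-system,
and both have two stages. In the first stage, the query for $x$ reads at most
$a+\gamma$ cells of $\Gamma(x)$. It either answers ``No'', or \emph{passes} with
a binary string $\sigma$, its \emph{transcript}. In the latter case $x$ receives
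the name $(\sigma,g_\sigma(x))$. The second stage answers ``Yes'' iff this name
is received by some member of $S$. For this purpose, the members' names are
stored using Lemma~\ref{lm:majority} with $d=4\gamma$.

The number of probes is at most $k+7\gamma\leq t$. There are at most
$2^{t+1}M\leq2^{2t+3}NK^\gamma n$ possible names. As $N\leq2^t$ and
$\gamma\geq t/(2\Delta)$, the second stage takes at most
\[
132\gamma n\,(2^{2t+5}N)^{1/\gamma}K\leq132\cdot2^{8\Delta}\gamma Kn
\]
bits. The arrays have at most $3\gamma N^5Kn$ cells. Since
$N\geq\max\{\gamma,t/2\}$, the total number of cells is, for large $t$, at most
\[
N^7Kn\leq2^{\eps t}\,n\,(m/n)^{(1+\eps)/t}.
\]
So any such scheme meets the probe and space bounds of Theorem~\ref{thm:few}.
It remains to design the first stage and to count the errors.

\begin{lemma}\label{lm:errors}
Let $S\subseteq R$ and $|R|\leq nN$, and take lists $F(x)$ as in
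Lemma~\ref{lm:lists}. Suppose the arrays are filled so that every element of
$S$ passes and no element outside $R$ passes. Call $x\in R$ \emph{offending}
if it passes with a transcript in $F(x)$. Then the number of errors is at most
the number of offending elements.
\end{lemma}

\begin{proof}
The errors are the non-members that receive the name of a member. Suppose $j$
elements receive one such name. At most $j-1$ of them are non-members. By
Lemma~\ref{lm:lists}(ii), at least $j-1$ of them are offending.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}(b)]
Take $N=a$, and let the cells of the arrays hold $0$, $1$ or $\bot$. The first
stage reads all $a$ cells of $\Gamma(x)$ in parallel. If it sees $\bot$, it
answers ``No''. Otherwise it passes, and the transcript is the string read.

Given $S$, write $\bot$ in all cells outside $\Gamma(S)$, and let
$R=\{x:\Gamma(x)\subseteq\Gamma(S)\}$. The set $\Gamma(S)$ has at most $nN$
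cells and covers every element of $R$. So $|R|<nN$ by (P1), and we may take
lists $F(x)$ for $R$.

Consider the pairs $(x,\sigma)$ with $x\in R$ and $\sigma\in F(x)\cap\{0,1\}^a$.
Take any non-empty collection of these pairs, and let $X$ be the set of
elements occurring in it. The collection has at most
$2\Delta|X|\leq\gamma|X|$ pairs, whereas $|\Gamma(X)|>\gamma|X|$ by (P1). By
Hall's theorem, the pairs can be given distinct cells, with the cell of
$(x,\sigma)$ in $\Gamma(x)$. If this cell is in the $i$-th array, write
$1-\sigma_i$ in it. Fill the rest of $\Gamma(S)$ with zeros. Now exactly the
elements of $R$ pass, and none is offending. By Lemma~\ref{lm:errors}, there
are no errors.
\end{proof}

\section{Few probes: bits}\label{sec:bits}

In this section we prove Theorem~\ref{thm:few}(a). We keep the notation of
Section~\ref{sec:ternary}. Fix $\alpha>0$, depending only on $\eps$, such that
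$\alpha\leq1/(28\Delta^2)$ and $\ent(7\alpha/4)\leq\eps/32$. Let
\[
L=\floor{2^{\alpha^2k}},\qquad z=\floor{7\alpha k}.
\]
The choice of $\alpha$ gives
\begin{equation}\label{eq:z}
2\Delta z\leq\gamma/2.
\end{equation}

\begin{definition}[Weight, cost, the tree $\mathcal T$]
A binary string $u$ with $i$ zeros and $j$ ones has \emph{weight}
$\omega(u)=2^i(1-\alpha)^j$. The \emph{cost} $\Phi$ of the empty string is $1$,
and
\[
\Phi(u1)=\Phi(u),\qquad\Phi(u0)=\Phi(u)+\omega(u).
\]
The internal nodes of the binary tree $\mathcal T$ are the strings of cost at
most $L$ with fewer than $a$ ones. The children of an internal node $u$ are
$u0$ and $u1$. A child with $a$ ones is a \emph{passing leaf}, and a child of
cost more than $L$ is a \emph{rejecting leaf}.
\end{definition}

\begin{definition}[Cheap node]
Let $\sigma$ be a passing leaf. We call $u$ a \emph{one-node} of $\sigma$ if
$u1$ is a prefix of $\sigma$, and a \emph{zero-node} of $\sigma$ if $u0$ is. A
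one-node $u$ is \emph{cheap} for $\sigma$ if $\Phi(u0)\leq\Phi(\sigma)+1$.
\end{definition}

A passing leaf has exactly $a$ one-nodes. The first lemma below says that its
path has few zeros, and that the path can be diverted at almost any one-node at
an extra cost of at most $1$. The second turns this into a storage function.

\begin{lemma}\label{lm:tree}
\begin{enumerate}
\item[(a)] Every internal node and every passing leaf has at most $z$ zeros.
\item[(b)] The depth of $\mathcal T$ is at most $a+\gamma$, and its number $N$
of internal nodes satisfies $a\leq N\leq2^{\eps t/7}$.
\item[(c)] For each passing leaf, fewer than $\gamma$ of its one-nodes are not cheap.
\end{enumerate}
\end{lemma}

Fix an admissible $N$-system with one bit array for each internal node of
$\mathcal T$. In the first stage, the query for $x$ walks down $\mathcal T$. At
node $u$ it reads the cell of $x$ in the array of $u$, and it appends the bit
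read to $u$. At a rejecting leaf it answers ``No''. At a passing leaf $\sigma$
it passes with transcript $\sigma$.

\begin{lemma}\label{lm:store}
For every $S$ with $|S|\leq n$, the arrays can be filled so that the two-stage
scheme makes at most $2^{1-L}nN$ errors.
\end{lemma}

Since $N\leq2^t$ and $L\geq2^{\alpha^2t/2}-1$, these lemmas give
Theorem~\ref{thm:few}(a) with $c=\alpha^2/4$.

\begin{proof}[Proof of Lemma~\ref{lm:tree}]
(a) We have $\omega(u)\leq\Phi(u)$ for every $u$. Indeed, both are $1$ for the
empty string, appending $0$ adds $\omega(u)$ to both, and appending $1$ only
decreases the weight. If $u$ has cost at most $L$ and at most $a$ ones, then its
number of zeros is therefore at most
\[
\lg L+a\lg\frac1{1-\alpha}\leq\alpha^2k+2\alpha a\leq7\alpha k,
\]
where we used $a\leq3k$.

(b) By (a) and~\eqref{eq:z}, the depth is at most $a+z\leq a+\gamma\le 4k$. The
strings $1^j$ with $0\le j<a$ are internal nodes, so $N\geq a$. Every internal node
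is a prefix of a string of length $4k$ with exactly $z$ zeros. Hence, for large $t$,
\[
N\leq(4k+1)\,2^{4k\,\ent(7\alpha/4)}\leq(4t+1)\,2^{\eps t/8}\leq2^{\eps t/7}.
\]

(c) Fix a passing leaf $\sigma$. For a prefix $u$ of $\sigma$, let
\[
\psi(u)=\omega(u)+\Phi(\sigma)-\Phi(u).
\]
At the root, $\psi=\Phi(\sigma)\leq L$. If $u$ is a zero-node, then
$\psi(u0)=\psi(u)$. If $u$ is a one-node, then
$\psi(u1)=\psi(u)-\alpha\omega(u)$. Suppose the one-node $u$ is not cheap,
that is,
\[
\omega(u)>1+\Phi(\sigma)-\Phi(u).
\]
Since $\Phi(\sigma)\geq\Phi(u)$, we get $\psi(u)>1$ and $\omega(u)>\psi(u)/2$.
So $\psi(u1)<(1-\alpha/2)\psi(u)$. If there are $j\geq1$ such nodes, then at
the last of them $1<\psi\leq L(1-\alpha/2)^{j-1}$. Thus
\[
j<1+\frac2\alpha\ln L\leq1+2\alpha k\leq\gamma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:store}]
For an element $x$ and a passing leaf $\sigma$, let $Z(x,\sigma)$ be the set of
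cells of $x$ in the arrays of the zero-nodes of $\sigma$. For all other strings
$\sigma$, let $Z(x,\sigma)=\emptyset$. By Lemma~\ref{lm:tree}(a),
$|Z(x,\sigma)|\leq z$.

\begin{description}
\item[Step 1: the initial assignment.] For $R\supseteq S$, let
\[
W(R)=\Gamma(S)\;\cup\bigcup_{(x,\sigma)\text{ shared in }R}Z(x,\sigma).
\]
Start with $R=S$. As long as some element outside $R$ is covered by $W(R)$, add
one such element to $R$. The set $W(R)$ only grows, so at all times it covers
every element of $R$. If $|R|$ ever reached $nN$, then (P2) and~\eqref{eq:z}
would give
\[
|W(R)|\leq nN+2\Delta z\,nN\leq\gamma nN,
\]
contradicting (P1). So the process stops with $|R|<nN$. Fix this $R$, put
$W=W(R)$, and take lists $F(x)$ from Lemma~\ref{lm:lists}. By property (i) of
the lists,
\begin{equation}\label{eq:inW}
Z(x,\sigma)\subseteq W\qquad\text{for all $x\in R$ and $\sigma\in F(x)$.}
\end{equation}
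Write $1$ in the cells of $W$ and $0$ elsewhere. From now on we only
\emph{clear} cells, that is, change them from $1$ to $0$. An element that
passes reads $a>k+\gamma$ ones, so it is covered by $W$. Hence no element
outside $R$ ever passes.

\item[Step 2: peeling.] Let $R_L=R$. For $i=L,L-1,\ldots,2$, define
\[
D_i=\bigcup_{x\in R_i}\ \bigcup_{\sigma\in F(x)}Z(x,\sigma),\qquad
R_{i-1}=\{x\in R_i: D_i\text{ covers }x\}.
\]
By~\eqref{eq:z}, $|D_i|\leq\gamma|R_i|/2$. By (P1),
$\gamma|R_{i-1}|\leq|D_i|$. So $|R_{i-1}|\leq|R_i|/2$, and
$|R_1|\leq2^{1-L}nN$.

\item[Step 3: clearing.] We show by induction on $i=1,\ldots,L$ that cells can
be cleared so that the following hold.
\begin{enumerate}
\item[(I1)] Every cleared cell lies in the array of a node $u$ with $\Phi(u0)\leq i$.
\item[(I2)] No element of $R_i\setminus R_1$ is offending.
\end{enumerate}
For $i=1$ we clear nothing. Let $i\geq2$, and take the assignment obtained for $i-1$.

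Consider an offending element $x\in R_i\setminus R_{i-1}$, with transcript
$\sigma\in F(x)$. We claim that $\Phi(\sigma)\leq i-1$. If $\sigma$ has no
zeros, then $\Phi(\sigma)=1$. Otherwise, let $u$ be its last zero-node. The cell
that $x$ reads at $u$ holds $0$ and lies in $W$ by~\eqref{eq:inW}, so it has been
cleared. By (I1), $\Phi(\sigma)=\Phi(u0)\leq i-1$.

Since $x\notin R_{i-1}$, at most $k+\gamma$ cells of $x$ lie in $D_i$. By
Lemma~\ref{lm:tree}(c), more than $a-\gamma=k+\gamma$ one-nodes of $\sigma$ are
cheap. So there is a cheap one-node $v$ at which the cell of $x$ is outside $D_i$.
Select this cell. Make such a selection for every offending element of
$R_i\setminus R_{i-1}$, and then clear all the selected cells simultaneously.
Since $\Phi(v0)\leq\Phi(\sigma)+1\leq i$ for each selection, (I1) holds for $i$.

To verify (I2), suppose that $y\in R_i\setminus R_1$ now passes with a
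transcript $\tau\in F(y)$. The cells where $y$ reads $1$ held $1$ before this
round. The cells where it reads $0$ form $Z(y,\tau)\subseteq D_i$, so they
were not changed in this round. Thus $y$ had the same transcript $\tau$
before the round, and it was offending then. By (I2) for $i-1$, we have
$y\notin R_{i-1}$. But then we cleared the cell of $y$ at a one-node of $\tau$,
so its transcript cannot still be $\tau$. This contradiction proves (I2).
\end{description}

Take the assignment for $i=L$. All cells of a member of $S$ lie in $W$. So if a
member reads $0$ at a node $u$, the cell has been cleared, and $\Phi(u0)\leq L$
by (I1). Hence no member reaches a rejecting leaf. By (I2), all offending
elements lie in $R_1$. Lemma~\ref{lm:errors} now bounds the number of errors by
$|R_1|\leq2^{1-L}nN$.
\end{proof}

\section{Many probes}\label{sec:many}

From now on, let $\rho=m/n$ and $\lambda=\lg\rho$. The factor $2^{\eps t}$ in
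Theorem~\ref{thm:few} is harmless when $t^2=O(\lambda)$. In this section we
prove two propositions that cover the remaining range.

\begin{proposition}[Dense sets]\label{prop:dense}
For all $\eps\in(0,1]$ and $\rho_0\geq1$ there is a $C$ such that an
$(m,n,s,C)_1$-scheme exists whenever $\rho\leq\rho_0$ and $s\geq(1+\eps)B$.
\end{proposition}

\begin{proposition}[Sparse sets]\label{prop:sparse}
For every $\eps\in(0,1]$ there are $A,\rho_0\geq1$ such that an
$(m,n,s,t)_w$-scheme exists whenever $\rho\geq\rho_0$, $t\geq A$,
$t^2w\geq A\lambda$ and $V_w(s,nt)\geq\rho^{(1+\eps)n}$.
\end{proposition}

Both proofs split the universe into buckets, encode the buckets separately, and
repair the exceptions. Mazumdar, Chandar and Wornell~\cite{MCW2015} use this
plan for random sources. The next lemma makes it work for every set.

\begin{lemma}\label{lm:buckets}
Let $0<\eta\leq\frac12$, and let $Q\geq2/\eta$ be an integer. Put
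\[
\beta=\ceil{\frac nQ},\quad m'=\ceil{\frac m\beta},\quad
n'=\floor{\frac{(1+2\eta)n}\beta},\quad
\delta=\frac4\eta e^{-\eta^2Q/6},\quad\ell=Q+\ceil{\lg\lg(4\rho)}.
\]
There is a list of $2^\ell$ partitions of $[m]$, each into $\beta$ buckets of size at most
$m'$, with the following property. For every $S$ with $|S|\leq n$, there is a
partition in the list for which deleting at most $\delta n$ elements of $S$ leaves at most
$n'$ elements of $S$ in each bucket.
\end{lemma}

Note that $1\leq n'\leq2Q$, $\;m'\leq\rho Q+1$, and $\beta n'\leq(1+2\eta)n$.

\begin{proof}
If $\beta=1$ there is nothing to prove. Otherwise $\mu=n/\beta\geq Q/2$, and
hence $n'\geq(1+\eta)\mu$. Pad the universe to $m'$ rows of $\beta$ elements.
Map each row to the buckets by an independent uniform bijection.

Fix $S$ and a set $I$ of $i$ buckets, and let $X_I$ be the number of elements of
$S$ in these buckets. Then $X_I$ is a sum of independent hypergeometric
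variables, and its mean is at most $\mu i$. The moment generating function of a
hypergeometric variable is at most that of the corresponding binomial
variable~\cite[Theorem~4]{H1963}. Therefore $\E[(1+\eta)^{X_I}]\leq e^{\eta\mu i}$.
Let $\theta=e^{-\eta^2Q/6}$. Using Markov's inequality,
$(1+\eta)\ln(1+\eta)\geq\eta+\eta^2/3$ and $\ln(1+\eta)\ge\eta/2$, we get
\[
\Pr[X_I\geq(1+\eta)\mu i+\delta n]\leq e^{-\eta^2\mu i/3-\eta\delta n/2}
\leq\theta^ie^{-2\theta n}.
\]
If the partition fails for $S$, then this event occurs for the set $I$ of
overfull buckets. So the partition fails with probability at most
$(1+\theta)^\beta e^{-2\theta n}\leq e^{-\theta n}$. Now take $2^\ell$
independent partitions. Since $2^\ell\theta\geq\lg(4\rho)>\ln(e\rho)$, they all
fail for $S$ with probability less than $(e\rho)^{-n}$. There are at most
$(e\rho)^n$ sets $S$, so a suitable list exists.
\end{proof}

In both schemes below, we store the $\ell$-bit index of a partition that is good
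for $S$, and every query reads this index first. Each bucket stores the
elements of $S$ that remain in it. The only errors are the at most $\delta n$
deleted elements, and we remove these using Lemma~\ref{lm:repair}.

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
Let $\eta=\eps/8$. Choose a constant $Q\geq2/\eta$ so large that
$264\,\delta^{1/2}(4\rho_0)^{1/2}\leq\eta$. Then repair with $d=8$ takes at most
$\eta n$ bits.

If $n$ is bounded by a constant, then so is $m$. In that case we store the index
of $S$ in $\ceil B\leq s$ bits and read all of it. So we may assume that
$n>Q$, $\ell\leq\eta n$ and $\lg(m+1)\leq\eta n$. Then $\beta\leq\eta n$ and
$\beta m'\leq(1+2\eta)m$.

The function $J(x,y)=x\,\ent(\min\{y/x,1/2\})$ is homogeneous of degree one and
non-decreasing in each argument. For positive integers $x$ and $y$, the standard
estimates for binomial coefficients give
\[
\lg V_1(x,y)\leq J(x,y)\leq\lg V_1(x,y)+\lg(x+1).
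\]
Each bucket stores the index of its subset in $\ceil{\lg V_1(m',n')}\le m'$ bits,
and a query reads its whole bucket. The buckets together take at most
\[
J(\beta m',\beta n')+\beta\leq(1+2\eta)(B+\eta n)+\eta n
\]
bits. Since $n\leq B$, the total space is at most
$((1+2\eta)(1+\eta)+3\eta)B\leq(1+\eps)B$. A query makes at most $\ell+m'+8$
probes, which is bounded in terms of $\eps$ and $\rho_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
Let $\eta=\eps/20$ and $A=3072/\eta^4$. We take $\rho_0$ large in terms of
$\eta$; in particular, $\lambda\geq A$. Note that
$sw\geq\lg V_w(s,nt)\geq(1+\eps)\lambda n$. Put
\[
Q=\floor{\frac\eta8\min\{tw,\lambda\}},\qquad d=\floor{\eta\min\{t,\lambda\}}.
\]
Since $tw\geq\sqrt\lambda$, we have $Q\geq\eta\sqrt\lambda/16\geq2/\eta$. Also
$8\leq d\leq\lambda$, and
\[
Qd\geq\frac{\eta^2}{32}\min\{t^2w,t\lambda,\lambda^2\}\geq\frac{\eta^2A\lambda}{32}
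=\frac{96\lambda}{\eta^2}.
\]
As $\ln(4\rho)\leq\lambda$, it follows that $(4\rho)^{4/d}\leq e^{\eta^2Q/24}$.
For large $\lambda$ we have $\delta\le1$, and repair with $d$ probes takes at most
$66\eta^{-1/2}\lambda\,e^{-\eta^2Q/24}\,n\leq n$ bits.

We give each bucket $n'$ \emph{slots}, and we place its members in distinct slots
by perfect hashing. Number the elements of the bucket from $[m']$. A random map
from $[m']$ to $[n']$ is injective on a given set of size at most $n'$ with
probability at least $n'!/(n')^{n'}\geq e^{-n'}$. There are at most
$(m'+1)^{n'}$ such sets. So some fixed family of
$\lfloor e^{n'}n'\ln(m'+1)\rfloor+1$ maps contains an injective map for each
of them. Each bucket stores the index of a suitable map, in
$\ell'\leq4Q+O(\lg\lambda)$ bits. For large $\lambda$,
\[
\ell+\ell'+1\leq8Q\leq\eta\min\{tw,\lambda\}.
\]
Thus the indices and the repair data together take at most $\eta\lambda n$
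bits, which we pack into cells. A query spends at most
$(\ell+\ell')/w+4+d\leq3\eta t$ probes on them. It remains to design a slot. A slot
holds at most one element of $[m']$, and a query has to test whether it holds a
given element. There are at most $(1+2\eta)n$ slots.

\begin{description}
\item[Case: $tw\geq4\lambda$.] A slot holds its element, or a mark for
``empty'', in $\ceil{\lg(m'+1)}\leq(1+\eta)\lambda$ bits, and a query reads the whole slot.
The total number of bits is at most
$((1+2\eta)(1+\eta)+\eta)\lambda n\leq sw$. The number of probes is at most
$3\eta t+t/2+2\leq t$.

\item[Case: $tw<4\lambda$.] Let $y=s/n$, so that $y\geq\lambda/w>t/4$. For real
$0\leq j\leq x$, let
\[
G(x,j)=x\,\ent(j/x)+j\lg(2^w-1).
\]
This function is homogeneous of degree one and non-decreasing in $x$. It is
concave in $j$, with its maximum at $j=(1-2^{-w})x$. For integers $x$ and $j$,
the number $\binom xj(2^w-1)^j$ is at most $2^{G(x,j)}$, and it is at least
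$2^{G(x,j)}/\sqrt{8j}$ if $0<j<x$~\cite[Chapter~10, Lemma~7]{MS1977}.

Let $j^*=\min\{t,(1-2^{-w})y\}$, so that $j^*\geq t/8$. The sum $V_w(s,nt)$ has
$nt+1\leq(t+1)^n$ terms, each at most $2^{nG(y,j^*)}$. Hence
\[
G(y,j^*)\geq(1+\eps)\lambda-\lg(t+1).
\]
Put $y'=\ceil{(1-5\eta)y}\leq(1-4\eta)y$ and
$j=\floor{(1-5\eta)j^*}\geq(1-6\eta)j^*$. Then $0<j<y'$ and $y'\geq(j/j^*)y$, so
$G(y',j)\geq(1-6\eta)G(y,j^*)$. We have $(1-6\eta)(1+\eps)\geq1+8\eta$ and
$j\le t<4\lambda$. So the number of words of $y'$ cells with exactly $j$ non-zero
cells is at least $2^{(1+8\eta)\lambda-O(\lg\lambda)}\geq m'$.

Assign distinct such words to the elements of $[m']$. A slot holds the word of
its element, or the zero word if it is empty. A query reads the $j$ cells where
its own word is non-zero, and answers ``Yes'' iff they all agree with that word.
This is correct because all the words have exactly $j$ non-zero cells. The number of
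probes is at most $3\eta t+j\leq t$. The number of cells is at most
\[
(1+2\eta)(1-4\eta)s+\ceil{\eta\lambda n/w}\leq(1-2\eta)s+\eta s+1\leq s,
\]
where we used $\eta s\geq\eta t/4\geq1$.\qedhere
\end{description}
\end{proof}

\section{General upper bound}\label{sec:main}

We now combine the constructions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\eps\leq1$. Take $A$ and $\rho_0$ from
Proposition~\ref{prop:sparse}, and let $C$ be large in terms of $\eps$, $A$ and
$\rho_0$. In both (a) and (b) we have $t\geq C$. The hypothesis gives
$sw\geq(1+\eps)B$ and $V_w(s,nt)\geq\rho^{(1+\eps)n}$.

If $\rho\leq\rho_0$, we use Proposition~\ref{prop:dense} with $sw$ bits, packed
into $s$ cells. If $\rho>\rho_0$ and $t^2w\geq A\lambda$, we use
Proposition~\ref{prop:sparse}. So assume that $t^2w<A\lambda$.

Let $P=\rho^{1/t}$, so that $2^{tw}<P^A$. We have
$s\geq n\lambda/w>nt^2/A\geq nt$, and therefore
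$V_w(s,nt)\leq(e2^ws/(nt))^{nt}$. It follows that
\[
s\geq\frac{nt}{e}\,2^{-w}P^{1+\eps}\geq2nP^{1+\eps-A/t}\geq2nP^{1+\eps/2}.
\]
Apply Theorem~\ref{thm:few} with $\eps'=\eps/(8A)$ in place of $\eps$, and with
$t-8$ probes. For large $C$, the number of cells used is at most
\[
2^{\eps't}\,nP^{(1+\eps')t/(t-8)}\leq nP^{\eps/8+(1+\eps/8)t/(t-8)}
\leq nP^{1+\eps/2}\leq s/2.
\]
If $w\geq2$, Theorem~\ref{thm:few}(b) finishes the proof.

If $w=1$, let $n_*=\min\{n,\rho\}$. Since $t\geq C\lg\lg(4n_*)$, we have
$2^{c(t-8)}\geq10\lg(4n_*)$ for large $C$. So the scheme of
Theorem~\ref{thm:few}(a) makes at most $\delta n$ errors, where
$\delta=(4n_*)^{-10}$. If $n_*=n$, then $\delta n<1$, and there are no errors.
If $n_*=\rho$, we apply Lemma~\ref{lm:repair} with the remaining $8$ probes. This
takes at most $264(4\rho)^{-9/2}n\leq n\leq s/2$ more bits.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bits}]
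We use the estimates $(x/j)^j\leq V_1(x,j)\leq(ex/j)^j$, valid for $1\leq j\leq x$.

(a) Every scheme has $s\geq B\geq n\lambda\geq nt$. So~\eqref{eq:counting} gives
$(es/(nt))^{nt}\geq\rho^n$, which is the lower bound. For
$s=\ceil{tn(e\rho)^{(1+\eps)/t}}$ we have
$V_1(s,nt)\geq(e\rho)^{(1+\eps)n}\geq V_1(m,n)^{1+\eps}$, and
Theorem~\ref{thm:main} applies.

(b) As $\rho\to\infty$, we have $B=(1+o(1))n\lambda$. Fix $q\in(0,\frac12)$, and
let $s=\floor{\kappa B}$ and $t=\floor{\kappa q\lambda}$. Then $s\to\infty$ and
$nt/s\to q$, so $\lg V_1(s,nt)=(\kappa\,\ent(q)+o(1))B$. For $q<p$ and large
$\rho$, the bound~\eqref{eq:counting} rules out a scheme. For $q>p$ and large
$\rho$, Theorem~\ref{thm:main} provides one, because
$t/\lg\lg(4\rho)\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF2009}
N.~Alon and U.~Feige.
On the power of two, three and four probes.
In \emph{Proc.\ SODA}, pages 346--354, 2009.

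\bibitem{BKST2026}
M.~G.~A.~H.~Baig, A.~Kumar, P.~K.~Saw and V.~Tripathi.
Revisiting non-adaptive set membership schemes: removing the logarithmic factor.
arXiv:2610.19706, 2026.

\bibitem{B1970}
B.~H.~Bloom.
Space/time trade-offs in hash coding with allowable errors.
\emph{Commun.\ ACM}, 13(7):422--426, 1970.

\bibitem{BFU1993}
A.~Z.~Broder, A.~M.~Frieze and E.~Upfal.
On the satisfiability and maximum satisfiability of random 3-CNF formulas.
In \emph{Proc.\ SODA}, pages 322--330, 1993.

\bibitem{BM1999}
A.~Brodnik and J.~I.~Munro.
Membership in constant time and almost-minimum space.
\emph{SIAM J.\ Comput.}, 28(5), 1999.

\bibitem{BMRV2002}
H.~Buhrman, P.~B.~Miltersen, J.~Radhakrishnan and S.~Venkatesh.
Are bitvectors optimal?
\emph{SIAM J.\ Comput.}, 31(6):1723--1744, 2002.

\bibitem{DGPR2026}
S.~Dhamapurkar, M.~Garg, M.~Paraashar and J.~Radhakrishnan.
Optimal compression with quantum retrieval.
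arXiv:2610.06702, 2026.

\bibitem{FKS1984}
M.~L.~Fredman, J.~Koml\'os and E.~Szemer\'edi.
Storing a sparse table with $O(1)$ worst case access time.
\emph{J.\ ACM}, 31(3):538--544, 1984.

\bibitem{GR2015}
M.~Garg and J.~Radhakrishnan.
Set membership with a few bit probes.
In \emph{Proc.\ SODA}, 2015. arXiv:1504.02035.

\bibitem{GR2017}
M.~Garg and J.~Radhakrishnan.
Set membership with non-adaptive bit probes.
In \emph{Proc.\ STACS}, pages 38:1--38:13, 2017. arXiv:1612.09388.

\bibitem{H1963}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J.\ Amer.\ Statist.\ Assoc.}, 58:13--30, 1963.

\bibitem{LMNR2014}
M.~Lewenstein, J.~I.~Munro, P.~K.~Nicholson and V.~Raman.
Improved explicit data structures in the bitprobe model.
In \emph{Proc.\ ESA}, pages 630--641, 2014.

\bibitem{MS1977}
F.~J.~MacWilliams and N.~J.~A.~Sloane.
\emph{The Theory of Error-Correcting Codes}.
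North-Holland, 1977.

\bibitem{MCW2015}
A.~Mazumdar, V.~Chandar and G.~W.~Wornell.
Local recovery in data compression for general sources.
In \emph{Proc.\ ISIT}, 2015.

\bibitem{P2001}
R.~Pagh.
On the cell probe complexity of membership and perfect hashing.
In \emph{Proc.\ STOC}, pages 425--432, 2001.

\bibitem{RSV2002}
J.~Radhakrishnan, P.~Sen and S.~Venkatesh.
The quantum complexity of set membership.
\emph{Algorithmica}, 34(4):462--479, 2002.

\end{thebibliography}

\end{document}
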